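\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip=\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title{Composite meromorphic functions and small targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $f\circ g-Q$ has infinitely many zeros whenever $f$ is transcendental meromorphic, $g$ is transcendental entire, and $Q$ is a non-constant meromorphic function that is small with respect to $g$. No restriction is placed on the growth of $f$ or $g$.
\end{abstract}

\maketitle

\section{Introduction}

Whether a function can avoid a prescribed target is a basic question of value distribution theory. A transcendental entire function can avoid the identity, as $e^z+z$ shows, but a composition of two such functions cannot. Proving a conjecture of Gross, Bergweiler \cite{B90} showed that $f\circ g-Q$ has infinitely many zeros when $f,g$ are transcendental entire and $Q$ is a non-constant polynomial. In \cite{B95} he allowed $f$ to be meromorphic and $Q$ to be rational.

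Our aim is to settle the problem for transcendental targets. Some restriction on $Q$ is needed, since there are no zeros when $f(w)=e^w+w$ and $Q=g$. The natural one is that $Q$ be \emph{small} with respect to $g$: the Nevanlinna characteristics satisfy $T(r,Q)=o(T(r,g))$ as $r\to\infty$ outside a set of finite logarithmic measure.

This problem has been studied since the early 1990s. Katajam\"aki, Kinnunen and Laine \cite{KKL} treated targets whose order is less than the lower order of $g$, and showed that the exponent of convergence of the zeros is at least that lower order. Zheng \cite{Zheng} treated all non-constant small targets. The strongest result that we know of is due to Fletcher and Langley \cite{FL}, who also describe the exceptions when $T(r,Q)=O(T(r,g))$. In each of these theorems $f$ has finite order and $g$ has finite lower order. As far as we know, without growth restrictions even the existence of zeros has remained open.

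We remove both restrictions by proving an inequality which holds for every non-constant target. As usual, $\overline N$ counts zeros without multiplicity.

\begin{theorem}\label{main}
Let $g$ be a transcendental entire function. There is a set $E\subset[1,\infty)$ of finite logarithmic measure with the following property. Let $f$ be transcendental meromorphic in $\C$, let $Q\not\equiv f\circ g$ be non-constant and meromorphic in $\C$, and let $\epsilon>0$. Then there is a constant $C$ such that
\begin{equation}\label{eq:main}
T(r,g)\le \epsilon\,\overline N\Big(r,\frac1{f\circ g-Q}\Big)+C\,T(r,Q)
\end{equation}
for all large $r\notin E$.
\end{theorem}

\begin{corollary}\label{cor}
Let $f,g,Q$ be as above.
\begin{enumerate}
\item[(a)] If $Q$ is small with respect to $g$, then
$$
\overline N\Big(r,\frac1{f\circ g-Q}\Big)\Big/\,T(r,g)\longrightarrow\infty
$$
outside a set of finite logarithmic measure. In particular $f\circ g-Q$ has infinitely many zeros.
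\item[(b)] If the order of $Q$ is less than the order of $g$, which may be infinite, then the exponent of convergence of the distinct zeros of $f\circ g-Q$ is at least the order of $g$.
\end{enumerate}
\end{corollary}

Part (a) is immediate, and (b) follows because $E$ contains no interval $[r,2r]$ with $r$ large. Example~\ref{example} shows that in (a) one cannot replace smallness by $T(r,Q)\le\frac12T(r,g)+O(1)$. We do not attempt to extend the description in \cite{FL} of the exceptional targets that are not small.

Our starting point is the covering argument with which Benini, Forn{\ae}ss and Peters \cite{BFP} proved that transcendental entire functions have infinite entropy. If a function omits a value on a simply connected domain, one can take an $N$-th root. The hyperbolic metric of the twice punctured plane then shows that large oscillation forces $N$-fold covering of a large region, apart from one small disk.

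We use this principle in both directions. For $g$ and for $f$ we use that, of two separated disks, at least one is covered many times. Here we need a count of the sheets, which we take from Ahlfors' theory. For $Q$, which covers no value very often, the root argument shows that $Q$ is nearly constant, relative to its distance from an omitted value, on suitable sheets of $g$. Two such sheets give two almost constant targets, and $f$ cannot avoid both. This works when $f$ has large spherical area in two places. When it does not, $f\circ g$ has moderate size on a subdomain that carries a definite part of $T(r,g)$, and on that subdomain its logarithmic derivative can be controlled.

\medskip

\noindent{\bf Acknowledgement:} Several other ideas are borrowed. Inverse branches of $g$ were used to produce targets for $f$ by Bergweiler \cite{B90,B95}. Combining Ahlfors' theory with Rouch\'e's Theorem to handle moving targets is due to Sauer \cite{Sauer} and Yamanoi \cite{Yamanoi}. Applying Steinmetz's theorem \cite{Steinmetz} to the logarithmic derivative is the established method in the case of finite order, see \cite{GO,FL}. The version of that theorem which we need is proved in the Appendix.

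\section{Proof of the main theorem}

\subsection*{Notation}

We write $\Delta(z,r)$ for open Euclidean disks, $\rho_D$ for the hyperbolic density of a domain $D$, and $[a,b]\le1$ for the chordal distance on $\CC$. Let $\omega$ be the spherical area form of total mass one. For a meromorphic function $u$ put $u^\#=|u'|/(1+|u|^2)$ and $\mu_u=u^*\omega=\pi^{-1}(u^\#)^2dx\,dy$, and let
$$
A(r,u)=\mu_u(\Delta(0,r)),\quad T(r,u)=\int_0^rA(t,u)\frac{dt}t,\quad \ell(r,u)=\int_{|z|=r}u^\#|dz|.
$$
This form of the characteristic differs from Nevanlinna's by a bounded term. For holomorphic $u$ it is the mean of $\frac12\log(1+|u|^2)$ over $|z|=r$, minus the value at $0$. The maximum modulus is $M(r,u)$. We refer to \cite{Hayman} for the standard results of the theory.

For $s>1$ put $\kappa_s(z)=\log\big(s/\max\{1,|z|\}\big)$. The \emph{$s$-weight} of a subset of $\Delta(0,s)$ is the infimum of $\kappa_s$ on it. Counting functions are integrated from radius $1$, so that $N(s,a,u)$ is the total $s$-weight of the $a$-points of $u$. With $m(r,a,u)$ the mean of $\log(1/[u,a])$ over $|z|=r$, the first main theorem for a fixed non-constant $u$ reads
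\begin{equation}\label{eq:fmt}
m(r,a,u)+N(r,a,u)=T(r,u)+O(1).
\end{equation}
The error term equals $m(1,a,u)-T(1,u)$, so it is bounded uniformly in $a\in\CC$.

\subsection*{Estimates in the hyperbolic metric}

The first lemma is the root argument of \cite[Section 2]{BFP}, in contrapositive and infinitesimal form.

\begin{lemma}\label{lem:root}
Let $D\subsetneq\C$ be a simply connected domain, and let $u:D\to\C\setminus\{0\}$ be holomorphic and take no value more than $p$ times. Then $|u'/u|\le C(p+1)\rho_D$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix $z_0\in D$, put $N=p+1$, and let $\psi$ be the $N$-th root of $u/u(z_0)$ with $\psi(z_0)=1$. Since $u$ takes the value $u(z_0)$ at most $p$ times, $\psi$ omits some $N$-th root of unity $\zeta$. Hence $\psi/\zeta$ maps $D$ into $\C\setminus\{0,1\}$ and sends $z_0$ to the unit circle. There the hyperbolic density of $\C\setminus\{0,1\}$ has a positive lower bound. The Schwarz--Pick Lemma gives $|\psi'(z_0)|\le C\rho_D(z_0)$, and $u'(z_0)/u(z_0)=N\psi'(z_0)$.
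\end{proof}

\begin{lemma}\label{lem:blaschke}
Let $u:D\to\Delta(w,t)$ be a proper holomorphic map of degree at most $2$, with $D$ simply connected, and let $\delta\le1/4$. Each component of $u^{-1}(\Delta(w,\delta t))$ has hyperbolic diameter at most $C\sqrt\delta$ in $D$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
After identifying both domains with the unit disk, $u$ is a Blaschke product with at most two factors. Where $|u|<\delta$, one factor has modulus less than $\sqrt\delta$. So the preimage is covered by two hyperbolic disks of radius $O(\sqrt\delta)$.
\end{proof}

\subsection*{Covering estimates}

An \emph{island} of $u$ over a domain $D$, in a given disk, is a component of $u^{-1}(D)$ that is relatively compact in that disk. It is mapped properly onto $D$, and is called \emph{simple} if the degree is one. We use Ahlfors' covering theorems in the following form, see \cite[Chapter 5]{Hayman}.

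\begin{theorem}[Ahlfors]\label{thm:ahlfors}
Let $D_1,\dots,D_q\subset\CC$, $q\ge3$, be Jordan domains with analytic boundaries and disjoint closures. Let $u$ be non-constant and meromorphic near $\overline{\Delta(0,t)}$, with $p_j$ islands over $D_j$ in $\Delta(0,t)$, of total degree $n_j$. Then
$$
n_j\le A(t,u)+C\ell(t,u),\qquad \sum_jp_j\ge(q-2)A(t,u)-C\ell(t,u),
$$
where $C$ depends only on the domains $D_j$.
\end{theorem}

Put $\Delta_0=\Delta(0,\frac13)$ and $\Delta_1=\Delta(1,\frac13)$.

\begin{corollary}\label{cor:cover}
\ 
\begin{enumerate}
\item[(a)] In Theorem~\ref{thm:ahlfors} there are at least $(q-4)A(t,u)-C\ell(t,u)$ simple islands.
\item[(b)] If $u$ is holomorphic, it has at least $\frac12A(t,u)-C\ell(t,u)$ islands of degree at most $2$ over $\Delta_0$ or $\Delta_1$ in $\Delta(0,t)$.
\item[(c)] A holomorphic function $u$ on $\Delta(w,2t)$ has at least $\frac14\mu_u(\Delta(w,t))-C$ islands over $\Delta_0$ or $\Delta_1$ in $\Delta(w,2t)$.
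\end{enumerate}
In {\rm(b)} and {\rm(c)} the constants are absolute.
\end{corollary}

\begin{proof}
At least $2p_j-n_j$ islands over $D_j$ are simple, which gives (a). At least $(3p_j-n_j)/2$ have degree at most $2$. This gives (b) if we take as third domain $\{|w|>2\}\cup\{\infty\}$, over which there are no islands.

For (c) let $w=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:la}
\ell(x,u)^2\le2\pi^2\,x\,A'(x,u).
\end{equation}
If the term $C\ell(x,u)$ in (b) is at most $A(x,u)/4$ for some $x\in(t,2t)$, we are done. Otherwise $A'/A^2\ge c/x$ on $(t,2t)$, with $c>0$ absolute. Integrating shows that $A(t,u)$ is bounded by an absolute constant, and then (c) is trivial.
\end{proof}

Integrating (a) or (b) against $dt/t$ over $[1,s]$ gives a lower bound for the total $s$-weight of the islands. To estimate the error we apply \eqref{eq:la} and the Cauchy--Schwarz inequality separately on $[1,s/e]$ and $[s/e,s]$. Since $A(s/e,u)\le T(s,u)$, we obtain for $s\ge e$
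\begin{equation}\label{eq:length}
\int_1^s\ell(t,u)\frac{dt}t\le C\Big(\sqrt{T(s,u)\log s}+\sqrt{A(s,u)}\Big),
\end{equation}
again with an absolute constant.

\begin{example}\label{example}
The function $f(w)=\tan(\sqrt w)/\sqrt w$ is meromorphic in $\C$. For $g(z)=e^{2z}$ and $Q(z)=ie^{-z}$ the difference
$$
f(g(z))-Q(z)=e^{-z}(\tan e^z-i)
$$
has no zeros, while $T(r,Q)=\frac12T(r,g)+O(1)$. Here $g$ has infinitely many sheets, but they give only the two targets $\pm i/\sqrt w$, and a meromorphic $f$ can avoid both.
\end{example}

\subsection*{Final preparations}

The next two lemmas contain a large parameter $L$, which will be $T(r,g)$. The exponents are chosen for convenience only.

\begin{lemma}\label{lem:Q}
Let $Q$ be non-constant and meromorphic, and let $r,L\to\infty$ with $T(r,Q)+\log r=o(L)$. Put $h=L^{-2/3}$ and $s=re^{-2h}$. Eventually the following hold for every $a\in\CC$.
\begin{enumerate}
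\item[(a)] $Q$ takes the value $a$ at most $L^2$ times in $\Delta(0,s)$.
\item[(b)] Every disk $B\subset\Delta(0,s)$ of radius $e^{-L^2}$ contains a point at which $[Q,a]\ge e^{-L^4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=re^{-h}$, and let $z_1,\dots,z_n$ be the $a$-points in $\Delta(0,t)$, with multiplicity. By \eqref{eq:fmt} we have $nh\le N(r,a,Q)\le L$. So $n\le L^{5/3}$, which gives (a).

The function $v=\log(1/[Q,a])\ge0$ has Laplacian $2\pi(\mu_Q-\sum_j\delta_{z_j})$ in $\Delta(0,t)$. The Poisson--Jensen formula gives, for $|z|<s$,
$$
v(z)\le\frac{t+s}{t-s}\,m(t,a,Q)+\sum_{j=1}^n\log\frac{2t}{|z-z_j|}.
$$
Hence the mean of $v$ over $B$ is at most $O(L^{5/3})+L^{5/3}(L^2+\log2r+1)\le L^4$.
\end{proof}

Now let $f$ be transcendental meromorphic with finitely many poles. Put $c_0=e^{-9}/4$. Fix $R_0\ge1/c_0$ so large that the poles lie in $\Delta(0,R_0/4)$ and
\begin{equation}\label{eq:MT}
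\tfrac12\log(1+|f(w)|^2)\le4T(2|w|,f)\qquad\text{for }|w|\ge R_0/2.
\end{equation}
This is possible because $\log M(t,f)\le3T(2t,f)+O(\log t)$. Given $L$ and $R$, call a point $w$ \emph{heavy} if
$$
R_0\le|w|\le6R\qquad\text{and}\qquad\mu_f\big(\Delta(w,L^{-5}|w|)\big)\ge L^5 .
$$

\begin{lemma}\label{lem:heavy}
Let $L$ be large and $R_0\le R\le e^{L^2}$. Then either $\log M(R,f)\le L^{22}$, or there are heavy points $w_0,w_1$ with $|w_0-w_1|\ge c_0\max\{|w_0|,|w_1|\}$.
\end{lemma}

\begin{proof}
Assume that there is no such pair. The points of $\{R_0\le|w|\le6R\}$ that are not heavy can be covered by $O(L^{12})$ disks $\Delta(w,L^{-5}|w|)$ whose centers are not heavy. So the part of $\Delta(0,6R)$ that is not heavy has mass $O(L^{17})$, and contributes $O(L^{19})$ to $T(t,f)$ for $t\le6R$. If $\Delta(0,2R)$ contains no heavy point, the conclusion follows from \eqref{eq:MT}.

Otherwise let $w_0\in\Delta(0,2R)$ be heavy. All heavy points lie in $B=\Delta(w_0,2c_0|w_0|)$. Put $k=\mu_f(B)$. By Jensen's formula, the mean of $\frac12\log(1+|f|^2)$ over $|w-w_0|=|w_0|/2$ is at least $k\log(1/(4c_0))=9k$. By \eqref{eq:MT} it is at most
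$$
4T(3|w_0|,f)\le4k\log\frac3{1-2c_0}+O(L^{19})\le8k+O(L^{19}).
$$
Hence $k=O(L^{19})$ and $T(2R,f)=O(L^{21})$, and \eqref{eq:MT} completes the proof.
\end{proof}

\begin{lemma}\label{lem:ode}
If $f$ is as above and $f'=af+b$ with $a,b$ rational, then $\log M(t,f)\ge ct$ for some $c>0$ and all large $t$.
\end{lemma}

\begin{proof}
If $a(w)=O(1/w)$ at infinity, Gronwall's inequality along rays gives polynomial growth, which is impossible. So $|a|$ is bounded below near infinity. At a point $w$ of maximum modulus on a large circle $|w|=t$, the quotient $b/f$ is small, and hence $|wf'(w)/f(w)|\ge c't$ with $c'>0$. At such a point $wf'/f$ is real and lies between the one-sided derivatives of $\log M(t,f)$ with respect to $\log t$. For large $t$ this function of $\log t$ is convex and increasing. Therefore $\log M(et,f)-\log M(t,f)\ge c't$.
\end{proof}

Finally we need Nevanlinna theory on varying domains. Let $r\to\infty$ along a sequence, and for each $r$ let $\Omega^*$ be an analytic Jordan domain with
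$$
\Delta(0,1/5)\subset\Omega^*\subset\Delta(0,r).
$$
Let $\gamma$ and $\nu$ be its Green function and harmonic measure with pole at $0$. For $u$ meromorphic in $\C$ put
$$
T^*(u)=\int_{\Omega^*}\gamma\,d\mu_u,\quad m^*(a,u)=\int\log\frac1{[u,a]}\,d\nu,\quad N^*(a,u)=\sum\gamma(z),
$$
where the sum runs over the $a$-points in $\Omega^*\setminus\{0\}$, with multiplicity. A Riemann map turns these into the classical quantities, apart from the contribution of the origin. The conformal radius of $\Omega^*$ lies between $1/5$ and $r$. Hence for fixed $a$ and fixed non-constant $u$,
\begin{equation}\label{eq:fmt*}
m^*(a,u)+N^*(a,u)=T^*(u)+O(\log r),
\end{equation}
and the usual rules for sums, products and quotients hold with the same error. Since $\gamma(z)\le\log(r/|z|)$, we have $T^*(u)\le T(r,u)$ and $N^*(a,u)\le N(r,a,u)+O(1)$, and likewise without multiplicities.

\begin{lemma}\label{lem:steinmetz}
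Let $g$ be entire with $\log r=o(T^*(g))$, and let $\mathcal K$ be the field of meromorphic functions $u$ with $T^*(u)=O(T^*(g))$. Let $e_1,\dots,e_m\in\mathcal K$ be linearly independent over the field $\C(g)$ of rational functions of $g$. If $F_1,\dots,F_m$ are meromorphic in $\C$ and $\sum_j(F_j\circ g)\,e_j=0$, then all $F_j$ vanish identically.
\end{lemma}

The proof is given in the Appendix.

\subsection*{Main statement and proof}

We prove Theorem~\ref{main} with
$$
E=\{r\ge1:\ A(r,g)>T(r,g)^{3/2}\}.
$$
Since $A=dT/d\log r$, the logarithmic measure of $E$ is at most $2T(1,g)^{-1/2}$.

\medskip

\noindent\emph{Proof.}
Call $z$ a \emph{solution} if $f(g(z))=Q(z)$ in $\CC$. Let $Z(r)$ be the total $r$-weight of the distinct solutions in $\Delta(0,r)$. Away from the poles of $Q$, the solutions are the zeros of $f\circ g-Q$.

Suppose that for some $\epsilon$ no constant $C$ works in \eqref{eq:main}. Then there is a sequence of radii $r\to\infty$ along which, with $L=T(r,g)$,
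\begin{equation}\label{eq:hyp}
A(r,g)\le L^{3/2},\qquad T(r,Q)+\log r=o(L),\qquad Z(r)=O(L).
\end{equation}
Here $\log r=o(L)$ because $g$ is transcendental. All limits are taken along this sequence, and we pass to subsequences freely.

\medskip

\noindent{\bf Case I: $f$ takes every value in $\CC$ infinitely often.}

Write $\kappa=\kappa_r$. We may assume that the push-forwards of the measures $L^{-1}\kappa\,\mu_g|_{\Delta(0,r)}$ under $Q$ converge weakly to a probability measure $\lambda$ on $\CC$. We claim that for every smooth function $\chi$ and every smooth $2$-form $\sigma$ of mass one on $\CC$,
\begin{equation}\label{eq:indep}
\int_{\Delta(0,r)}\kappa\,(\chi\circ Q)\,g^*\sigma=L\int\chi\,d\lambda+o(L).
\end{equation}
For $\sigma=\omega$ this is the definition of $\lambda$. In general $\sigma-\omega=d\theta$ for a smooth $1$-form $\theta$. Since $\kappa$ vanishes on $|z|=r$, Stokes' Theorem bounds the difference of the two integrals by
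$$
\Big|\int d\big(\kappa\,(\chi\circ Q)\big)\wedge g^*\theta\Big|\le C\int\kappa\,Q^\#g^\#\,dx\,dy+C\int_1^r\ell(t,g)\frac{dt}t .
$$
The first term is $O(\sqrt{T(r,Q)L})=o(L)$. The second is $o(L)$ by \eqref{eq:length} and \eqref{eq:hyp}. This proves the claim.

Fix a large integer $q$. Over every sufficiently small spherical disk centered at a given point of $\CC$, the function $f$ has $q$ islands which are analytic Jordan domains with disjoint closures. By the Vitali--Besicovitch covering theorem there are finitely many such disks $D_1,\dots,D_p$, with disjoint closures, for which $\lambda(\bigcup D_i)>1/2$. Choose concentric disks $D_i''\subset\subset D_i'\subset\subset D_i$ and smooth functions $0\le\chi_i\le1$ supported in $D_i''$ such that
$$
\sum_i\int\chi_i\,d\lambda>1/2.
$$
Let $V_{i1},\dots,V_{iq}$ be the chosen islands over $D_i$, and put $K_{ij}=V_{ij}\cap f^{-1}(\overline{D_i'})$. These are compact sets with non-empty interior, independent of $r$.

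By Corollary~\ref{cor:cover}(a) and \eqref{eq:length}, the simple islands of $g$ over the $pq$ domains $V_{ij}$ have total $r$-weight at least $(pq-4)L-o(L)$. Let $J$ be such an island, with inverse branch $\phi:V_{ij}\to J$. There are three possibilities.

(i) $Q(\phi(K_{ij}))\subset D_i'$. After a rotation of the sphere, Rouch\'e's Theorem shows that $f=Q\circ\phi$ somewhere in $K_{ij}$. So $J$ contains a solution.

(ii) $Q(\phi(K_{ij}))$ does not meet $D_i''$. Fix a smooth form $\sigma_{ij}\ge0$ of mass one supported in $K_{ij}$. Then $\int_J(1-\chi_i\circ Q)\,g^*\sigma_{ij}=1$. By \eqref{eq:indep}, the islands of this type over $V_{ij}$ have total weight at most $L(1-\int\chi_i\,d\lambda)+o(L)$.

(iii) $Q(\phi(K_{ij}))$ meets both $D_i''$ and the complement of $D_i'$. A meromorphic function with small spherical area on $V_{ij}$ has small spherical derivative on compact subsets \cite[Theorem 6.1]{Hayman}. So $\mu_Q(J)\ge c$ for some $c>0$ independent of $r$ and $J$. These islands have total weight at most $T(r,Q)/c=o(L)$.

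The islands are pairwise disjoint. Subtracting the weights in (ii) and (iii), we find $Z(r)\ge(q/2-4)L-o(L)$. Since $q$ is arbitrary, this contradicts \eqref{eq:hyp}.

\medskip

\noindent{\bf Case II: $f$ takes some value only finitely often.}

Applying the same rotation of the sphere to $f$ and $Q$ does not affect \eqref{eq:hyp}. So we may assume that $f$ has finitely many poles. Put $h=L^{-2/3}$ and $s=re^{-2h}$. By \eqref{eq:hyp}, and by the usual estimate of the maximum modulus by the characteristic,
\begin{equation}\label{eq:s}
T(s,g)=L-O(L^{5/6}),\qquad \log M(re^{-h},g)=O(L^{5/3}).
\end{equation}
Define $R>1$ by
\begin{equation}\label{eq:R}
\frac1{2\pi}\int_0^{2\pi}\log^+\frac{|g(se^{i\vartheta})|}R\,d\vartheta=\frac L2 .
\end{equation}
It follows from \eqref{eq:s} that $L/3\le\log R\le L^2$. We may assume that the same alternative of Lemma~\ref{lem:heavy} holds along the whole sequence.

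\medskip

\noindent{\bf Case IIa: $\log M(R,f)\le L^{22}$.}

Let $\Omega$ be the component of $\{z\in\Delta(0,s):|g(z)|<R\}$ that contains $0$. It contains $\Delta(0,1)$, and it is simply connected by the maximum principle. Let $\phi:\Delta(0,1)\to\Omega$ be conformal with $\phi(0)=0$, so that $1\le|\phi'(0)|\le r$. Put
$$
t_0=1-L^{-2},\qquad \Omega^*=\phi(\Delta(0,t_0)).
$$
By Koebe's theorem $\Omega^*$ contains $\Delta(0,1/5)$. We first show that
\begin{equation}\label{eq:T*}
L/3\le T^*(g)\le L .
\end{equation}
Let $v=\min\{\log^+|g|,\log R\}=\log^+|g|-\log^+|g/R|$, and let $P$ be the Poisson integral of $v$ in $\Delta(0,s)$. By \eqref{eq:s} and \eqref{eq:R} we have $P(0)=L/2-o(L)$. On $\partial\Omega$ we have $v\ge P$: either $|z|=s$ and $v=P$, or $v=\log R\ge P$. As $P\circ\phi$ is harmonic, it follows that
$$
\lim_{t\to1}T(t,g\circ\phi)\ge P(0)-O(1).
$$
The left side exceeds $T^*(g)=T(t_0,g\circ\phi)$ by at most $A(r,g)\log(1/t_0)=o(1)$. This proves \eqref{eq:T*}.

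Let $H=f\circ g-Q$, and write $f=f_1/f_2$ with $f_1$ entire and $f_2$ a polynomial. On $\Omega$ we have $\log|f_1\circ g|=O(L^{22})$. Hence
$$
T(t,u\circ\phi)=O(L^{22})\qquad\text{for } u\in\{g,Q,H\}\text{ and }t<1.
$$
Divide $u\circ\phi$ by its leading term at $0$, which changes the characteristic by $O(\log r)$ for $t\ge1/2$. Now apply the lemma on the logarithmic derivative \cite[Lemma 2.3]{Hayman}. For a function with value $1$ at the origin it bounds the proximity function of the logarithmic derivative at $t_0$ by
$$
O\Big(1+\log^+T(t_1)+\log\frac1{t_1-t_0}\Big),\qquad t_1=\frac{1+t_0}2 .
$$
Moreover $1/|\phi'|=O(L^2)$ on the circle of radius $t_0$, by Koebe's distortion theorem. Therefore $m^*(\infty,u'/u)=O(\log L)$ for each of the three functions.

The poles of $u'/u$ are simple and lie at the zeros and poles of $u$. A zero or pole of $H$ is a solution, a pole of $Q$, or a preimage under $g$ of one of the finitely many poles of $f$. So $N^*(\infty,u'/u)=O(L)$ in all three cases, by \eqref{eq:hyp}. In view of \eqref{eq:T*}, the functions $g,g',Q,Q'$ and $H'/H$ belong to the field $\mathcal K$ of Lemma~\ref{lem:steinmetz}.

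Differentiating $H=f\circ g-Q$ gives
$$
f'\circ g=\alpha\cdot(f\circ g)+\beta,\qquad \alpha=\frac{H'}{Hg'}\in\mathcal K,\quad\beta=\frac{Q'}{g'}-\alpha Q\in\mathcal K .
$$
Choose a basis $e_1=1,e_2,\dots,e_m$ of the span of $1,\alpha,\beta$ over $\C(g)$. Write $\alpha=\sum(a_j\circ g)e_j$ and $\beta=\sum(b_j\circ g)e_j$ with $a_j,b_j$ rational. By Lemma~\ref{lem:steinmetz} we may compare the coefficients of $e_1$, and obtain $f'=a_1f+b_1$. Lemma~\ref{lem:ode} now gives $\log M(R,f)\ge cR\ge ce^{L/3}$, contrary to the assumption of this case.

\medskip

\noindent{\bf Case IIb: there are heavy points with $|w_0-w_1|\ge c_0\max\{|w_0|,|w_1|\}$.}

We first find many sheets of $g$ over one of the two points. Put $G=(g-w_0)/(w_1-w_0)$. Since $|w_0-w_1|\ge1$, we have
$$
|G|\le|g|+1/c_0,\qquad |g|/R\le6+12|G| .
$$
Hence $T(1,G)=O(1)$ and $T(r,G)\le L+O(1)$, while $T(s,G)\ge L/2-O(1)$ by \eqref{eq:R}. Also $A(s,G)\le T(r,G)/(2h)=O(L^{5/3})$. By Corollary~\ref{cor:cover}(b) and \eqref{eq:length}, the islands of $G$ of degree at most $2$ over $\Delta_0$ or $\Delta_1$ have total $s$-weight at least $L/4-o(L)$.

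So for some $w\in\{w_0,w_1\}$, the islands of $g$ of degree at most $2$ over $\Delta(w,|w_0-w_1|/3)$ have total $s$-weight at least $L/9$. They are simply connected by the maximum principle. For each $a\in\CC$, those containing an $a$-point of $Q$ have total weight at most
\begin{equation}\label{eq:few}
N(s,a,Q)=o(L),
\end{equation}
uniformly in $a$. Let $\mathcal J$ be the finite family of those islands that contain no pole of $Q$. Its total weight is at least $L/10$.

Put $W=\Delta(w,4L^{-5}|w|)$, and for each $J\in\mathcal J$ choose a component $J'$ of $J\cap g^{-1}(W)$. The map $g:J'\to W$ is proper. By Lemma~\ref{lem:blaschke}, $J'$ has hyperbolic diameter $O(L^{-5/2})$ in $J$. By \eqref{eq:s} and Cauchy's estimate, $\log^+|g'|=O(L^{5/3})$ on $\Delta(0,s)$. So $J'$ contains a disk of radius $e^{-L^2}$ centered at a preimage of $w$, and Lemma~\ref{lem:Q}(b) applies in $J'$.

Next we select two sheets on which $Q$ is almost constant. Choose $J_0\in\mathcal J$ for which the Euclidean diameter of $Q(J_0')$ is minimal. By Lemma~\ref{lem:Q}(b) with $a=\infty$, there is $a_0\in Q(J_0')$ with $|a_0|\le e^{L^4}$. By \eqref{eq:few} there is $J_1\in\mathcal J$ on which $Q$ omits $a_0$. In the same way choose $a_1\in Q(J_1')$ with $|a_1|\le e^{L^4}$, and put
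$$
\widetilde Q=\frac{Q-a_0}{a_1-a_0},\qquad F=\frac{f-a_0}{a_1-a_0}.
$$
On the simply connected domain $J_1$ the function $\widetilde Q$ has no zeros or poles, and by Lemma~\ref{lem:Q}(a) it takes no value more than $L^2$ times. Lemma~\ref{lem:root} shows that $\log\widetilde Q$ varies by $O(L^2\cdot L^{-5/2})=o(1)$ on $J_1'$. Together with the choice of $J_0$, this gives
\begin{equation}\label{eq:frozen}
|\widetilde Q-1|\le\tfrac1{20}\ \text{ on }J_1',\qquad|\widetilde Q|\le\tfrac1{10}\ \text{ on }J_0' .
\end{equation}
Lemma~\ref{lem:Q}(b), applied in $J_1'$ with $a=a_0$, now yields $|a_1-a_0|\ge\frac12e^{-L^4}$.

It remains to count how often $f$ meets the two targets. By the bounds on $a_0$ and $a_1$,
$$
\log(1+|F|^2)-\log(1+|f|^2)=O(L^4)
$$
uniformly on $W$. The Laplacian of the left side is $4\pi(\mu_F-\mu_f)$. Integrate against a cut-off function that equals $1$ on $\Delta(w,L^{-5}|w|)$, is supported in the concentric disk of twice the radius, and has Laplacian of bounded $L^1$-norm. As $w$ is heavy, we obtain
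$$
\mu_F\big(\Delta(w,2L^{-5}|w|)\big)\ge L^5-O(L^4).
$$
By Corollary~\ref{cor:cover}(c), $F$ has at least $L^5/5$ islands over $\Delta_0$ or $\Delta_1$ in $W$.

Let $V$ be one of them, lying over $\Delta_i$, and let $U$ be a component of $J_i'\cap g^{-1}(V)$. Then $U\subset\subset J_i'$, and $F\circ g:U\to\Delta_i$ is proper. By \eqref{eq:frozen} and Rouch\'e's Theorem, $F\circ g=\widetilde Q$ at some point of $U$, and this point is a solution. Different islands $V$ are disjoint, so they give different solutions. All of these lie in $\Delta(0,s)$, and hence $Z(r)\ge2hL^5/5$. This contradicts \eqref{eq:hyp} and completes the proof.
\hfill$\square$

\medskip

None of the three cases is empty. The Weierstrass function $f=\wp$ falls under Case I. An entire $f$ with $T(t,f)=O((\log t)^2)$ has no heavy points and falls under Case IIa. The exponential function falls under Case IIb.

\section*{Appendix: Steinmetz's theorem on varying domains}

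For disks, Lemma~\ref{lem:steinmetz} is a form of the theorem of Steinmetz \cite{Steinmetz}. The interpolation argument below follows the known proofs of that theorem. It uses only the first main theorem, and therefore applies to the domains $\Omega^*$.

\begin{proof}[Proof of Lemma~\ref{lem:steinmetz}]
Suppose that some $F_j$ does not vanish identically. After renumbering and dividing we may assume that $F_1=1$. Since $e_1\ne0$, we have $m\ge2$.

By Fubini's Theorem, the integral of $m^*(a,g)$ against $\omega(a)$ is an absolute constant. After passing to a subsequence we therefore have $m^*(a,g)=o(T^*(g))$ for almost every $a$. For these values, \eqref{eq:fmt*} gives
$$
N^*(a,g)=(1+o(1))\,T^*(g).
$$
Fix a large integer $n$, and choose $mn$ distinct such values $w_i\in\C$, none of which is a pole of any $F_j$. We look for polynomials $P_1,\dots,P_m$ of degree at most $(m-1)n$ with
$$
P_j(w_i)=P_1(w_i)F_j(w_i)\qquad(2\le j\le m,\ 1\le i\le mn).
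$$
These are $m(m-1)n$ homogeneous linear equations in $m(m-1)n+m$ unknowns, so there is a non-trivial solution. By linear independence, the function
$$
\Psi=\sum_{j=1}^m(P_j\circ g)\,e_j=\sum_{j=2}^m\big((P_j-P_1F_j)\circ g\big)\,e_j
$$
does not vanish identically. Put $S=\sum_jT^*(e_j)$. The first expression for $\Psi$ gives
$$
T^*(\Psi)\le(m-1)n\,T^*(g)+S+O(\log r).
$$
By the second expression, the order of $\Psi$ at a $w_i$-point of $g$ is at least the multiplicity of that point, minus the largest order of a pole of the $e_j$ there. Hence
$$
N^*(0,\Psi)\ge(mn-o(1))\,T^*(g)-S-O(\log r).
$$
Comparing the two estimates by means of \eqref{eq:fmt*}, we find $(n-o(1))\,T^*(g)\le2S$. But $S=O(T^*(g))$ with a constant that does not depend on $n$. For large $n$ this is a contradiction.
\end{proof}

\end{document}
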